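\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ii{\mathbf{i}}
\def\I{\mathbf{1}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\def\Er{\mathcal{E}}
\def\DD{\mathbf{D}}
\def\NN{\mathsf{N}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\newcommand{\jb}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Convergence rate of a hybrid tree/finite-difference scheme for the Heston and Bates models with measurable payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
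\maketitle

\begin{abstract}\noindent
We consider the hybrid scheme for the Heston and Bates models in which the variance moves on a multiple jumps binomial tree and the log-price is treated by implicit centered finite differences. Briani, Caramellino and Terenzi found its rate of convergence for very smooth payoffs. We remove the smoothness assumption. After an explicit local averaging of the terminal condition, the scheme is of first order in time and second order in space, in the uniform norm, for every bounded measurable function of price and variance. Neither the Feller condition nor a relation between the two steps is required, and both orders are optimal. For puts, and more generally for payoffs whose second derivatives are measures, no averaging is needed. The main tool is a first order local limit theorem for the tree which holds up to the boundary.
\end{abstract}

\tableofcontents

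\section{Introduction}
This paper concerns the speed at which a hybrid tree/finite-difference method converges, in the models of Heston \cite{heston} and Bates \cite{bates}, when the payoff is not smooth. The method comes from \cite{bcz,bctz}. It replaces the variance, a CIR process
$$
dV_t=\kappa(\theta-V_t)dt+\sigma\sqrt{V_t}\,dW_t,
$$
by the multiple jumps tree of \cite{acz}, built along the lines of \cite{nr}. At each node it then makes one implicit finite-difference step in the direction of the log-price. Briani, Caramellino and Terenzi \cite{bct} established its rate for all $\kappa,\theta,\sigma>0$. With time step $h$ and space step $\Delta$, their Theorem 5.1 gives an error $O(h+\Delta^2)$ in $l_2$ for centered differences, and $O(h+\Delta)$ in $l_\infty$ for upwind differences. The first bound asks for twelve derivatives of the payoff in the log-price and six in the variance, the second for eight and four. Vanilla and digital options are therefore excluded. As is pointed out there, the noise of a tree is discrete, so the regularization techniques of \cite{bt,br} do not apply.

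To our knowledge, these are still the best published rates for the scheme. For Monte Carlo discretizations of the Heston model, Altmayer obtained order one for measurable payoffs when $2\kappa\theta/\sigma^2>9/2$ (see the account in \cite{AN}), while \cite{AN,MN,AL}, and \cite{PC} for the CIR process, deal with smooth test functions. For discrete approximations with non-smooth payoffs, sharp rates are known for the Black--Scholes tree \cite{walsh} and for continuous-time chains approximating regular one-dimensional diffusions \cite{LZ}. Local limit theorems are available for uniformly elliptic chains whose noise has a density \cite{KM} and, in the form of asymptotic equivalents, for Bessel-like random walks \cite{alex}.

The first part of the paper (Section \ref{sect-tree}) deals with the tree alone, discounted by a complex potential. Theorem \ref{llt} is a local limit theorem with error $O(h)$, uniform up to the boundary, for all values of the parameters. To reach this order near the boundary, the probabilities of the tree have to be normalized by its own detailed balance weights, rather than by the stationary density of the diffusion. The proof has three ingredients: a weak error bound which is uniform in the starting point, a regularization argument at one interior point, and a time reversal identity which exchanges the starting and the final point. The tree is not reversible, because of its multiple jumps, but the identity survives if the excursions near the boundary are left unreversed.

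In the second part (Section \ref{sect-hybrid}) we turn to the hybrid scheme with centered differences. Our main result, Theorem \ref{main}, is the bound
$$
|u-u^h_0|_\infty\le C(h+\Delta^2)
$$
in each of the following situations:
\begin{itemize}
\item for every bounded measurable function of price and variance, if the terminal condition is averaged locally in both variables;
\item for every bounded measurable function of the price, if it is averaged in the log-price only;
\item for puts, for calls on the variance and for all the payoffs of \cite[Theorem 5.1]{bct}, with the scheme left exactly as it is.
\end{itemize}
The Feller condition $2\kappa\theta\ge\sigma^2$ is not assumed, $h$ and $\Delta$ are unrelated, and the scheme need not be monotone. Neither order can be improved, and some averaging is unavoidable (Remark \ref{rem-opt}). As in \cite{bct}, we treat European options, with positive initial variance and correlation in $(-1,1)$. We do use the affine structure, so the general coefficients of \cite[Section 4]{bct} are not covered.

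Several ideas are borrowed. The telescoping argument for smooth test functions is that of Talay and Tubaro \cite{TT}, and the fact that the tree is accurate for such functions in spite of the boundary is due to \cite{bct}. Smoothing the data to restore the order of a difference scheme goes back to Kreiss, Thom\'ee and Widlund \cite{KTW}. Upgrading a weak error bound to a pointwise one is in the spirit of the interior estimates of \cite{NS}, and the symmetry of birth and death chains underlies the spectral method of \cite{LZ}.

\section{Notation}
$\bullet$ The horizon $T>0$ is fixed. We set $h=T/N$, $\eps=\sqrt h$ and $t_n=nh$. The space step is $\Delta\in(0,1]$, and $\Er=h+\Delta^2$. For real $s$, $\jb{s}=(1+s^2)^{1/2}$.

\smallskip
$\bullet$ The variables $z$ and $y$ are always tied by $y=z_+^2$, and likewise $z'$ and $y'$. So a function of $y$ is also regarded as a function of $z$.

\smallskip
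$\bullet$ The positive constants $C,c$ may change from line to line. They depend on $T$, on the parameters of the model (including the initial variance) and on the constants in the assumptions, but not on $h$, $\Delta$, the frequency $\omega$ or the payoff. All statements hold for $h$ below a threshold $\bar h\le 1$ which depends on the same quantities.

\smallskip
$\bullet$ $\|\phi\|_{C^r}$ is the largest supremum norm of the derivatives of order at most $r$. For a function or a signed measure $\phi$ on $\R$, $\|\phi\|_{\rm ul}=\sup_x\int_{[x,x+1]}|\phi|$.

\smallskip
$\bullet$ $\Gamma_\ell(x)=\ell^{-1}(1-|x|/\ell)_+$ is the hat function with unit integral. If $\phi$ is continuous and $\phi''$ is a measure, then $\phi(x+s)+\phi(x-s)-2\phi(x)=\int(s-|r-x|)_+\phi''(dr)$ for $s\geq0$, whence
\begin{equation}\label{hat}
|\Gamma_\ell*\phi-\phi|(x)\le \frac \ell2\,|\phi''|\big((x-\ell,x+\ell)\big).
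\end{equation}

\section{A first order local limit theorem for the CIR tree}\label{sect-tree}
Let $\kappa,\theta,\sigma,V_0>0$. We rescale by setting $Y=4V/\sigma^2$, $Z=\sqrt Y$ and $z_0=Z_0>0$, so that
$$
dY_t=(\delta-\kappa Y_t)dt+2\sqrt{Y_t}\,dW_t,\qquad \delta=4\kappa\theta/\sigma^2 .
$$
The Feller condition would read $\delta\ge2$; here $\delta>0$ is arbitrary. The generator is
$$
\A=2y\partial_y^2+(\delta-\kappa y)\partial_y=\tfrac12\partial_z^2+\beta(z)\partial_z,
\qquad \beta(z)=\frac{\delta-1}{2z}-\frac{\kappa z}{2}.
$$
The function $\gamma(z)=z^{\delta-1}e^{-\kappa z^2/2}$ satisfies $\gamma'=2\beta\gamma$. Up to a constant it is the stationary density of $Z$, and the stationary process is reversible. We write $\E_z$ when $Z$ starts from $z$ instead of $z_0$.

\subsection{The tree and the statement}
For $z\in z_0+\eps\Z$ put $\bar y=y+h(\delta-\kappa y)$ and
\begin{align*}
z^u&=\min\{z'\in\{z+\eps,z+3\eps,\dots\}: y'\ge\bar y\},\\
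z^d&=\max\{z'\in\{z-\eps,z-3\eps,\dots\}: y'\le\bar y\}.
\end{align*}
The chain $Z^h$ starts at $z_0$ and jumps from $z$ to $z^u$ or $z^d$, with the probabilities that give $Y^h=(Z^h)_+^2$ the conditional mean $\bar y$. Its transition kernel is denoted by $P$.

Set $z^*=h^{-1/8}$. Let $\zeta_0<\zeta_1<\cdots$ be the points of $z_0+\eps(N+2\Z)$ that are at least $(\delta+4)\eps$, and let $\bar k$ be the last index with $\zeta_k\le z^*$. Sums over $k$ always run from $0$ to $\bar k$. Let $\Lambda_k$ be the continuous function on $(0,\infty)$ which is constant on $(0,\zeta_0]$, affine on each $[\zeta_j,\zeta_{j+1}]$, and such that $\Lambda_k(\zeta_j)=\I_{j=k}$. Note that $|y-\zeta_k^2|\le C$ on the support of $\Lambda_k$, for $k\le \bar k$. On the lattice points of $[\zeta_0,z^*]$ we define the weights
\begin{equation}\label{m}
m(z_0)=\gamma(z_0),\qquad m(z+\eps)\big(1-\eps\beta(z+\eps)\big)=m(z)\big(1+\eps\beta(z)\big).
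\end{equation}

\begin{proposition}\label{lattice}
The following properties hold.
\begin{enumerate}
\item If $(\delta+1)\eps\le z\le z^*$, then $\eps|\beta(z)|\le\frac34$ and $P(z,z\pm\eps)=\frac12(1\pm\eps\beta(z))$. If $z<(\delta+1)\eps$, then $z^u<(\delta+4)\eps$.
\item $|Z^h_n-z_0|\le n\eps$. From any $z\le z_0+T/\eps$, the increment $U$ of $Y^h$ satisfies $|U|\le C\sqrt{h(y+h)}$.
\item From any $z\le z^*$, we have $\E U=h(\delta-\kappa y)$ and
$|\E U^2-4hy|+|\E U^3|+\E U^4\le Ch^2(1+y)^2$.
\item On the lattice points of $[\zeta_0,z^*]$, $c\le m/\gamma\le C$ and $|\gamma/m-1|\le Ch(z^{-2}+z^4)$. Moreover, $\int\Lambda_k\gamma\,dz\le C\eps\, m(\zeta_k)$ for $k\le\bar k$.
\end{enumerate}
\end{proposition}

Points 1--3 are close to \cite[Section 3.1]{bct}; a proof is given in Appendix \ref{app}. By point 2, the chain stays in the binomial lattice to which the jumps are restricted in \cite{acz,bct}. So $\sigma^2Y^h/4$ is precisely the tree of those papers.

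By point 2 and Hoeffding's lemma, there is $C_1\ge2$ such that
\begin{equation}\label{hoeff}
Pe^{\lambda y}\le\exp\big(\lambda\bar y+C_1\lambda^2h(y+h)\big),\qquad \lambda\in\R,\quad z\le z_0+T/\eps .
\end{equation}
We fix $a=\kappa/(4C_1)\le\kappa/8$. We also fix $\eta\in(0,\kappa a/4]$ so small that $\eta h(1+y)\le\frac12$ whenever $z\le z_0+T/\eps$ and $h\le1$. The finite differences will enter through a pair of potentials of the following kind.

\medskip\noindent
\textbf{Assumption $\mathcal P$.} \textit{The functions $\psi(y)=\psi_0+\psi_1y$ and $\tilde\psi(y)=\tilde\psi_0+\tilde\psi_1y$ are complex valued, $\omega$ is real and, with constants $c_0,C_0>0$, for all $y\ge0$,
\begin{gather*}
\min(\re\psi,\re\tilde\psi)\ge c_0\omega^2y-\eta(1+y),\qquad |\psi|+|\tilde\psi|\le C_0\jb\omega^2(1+y),\\
|\psi-\tilde\psi|\le C_0\Delta^2\jb\omega^4(1+y).
\end{gather*}}

This is assumed in the rest of the section. We set
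$$
D(y)=\frac1{1+h\tilde\psi(y)},\qquad \DD=\prod_{n=0}^{N-1}D(Y^h_n),\qquad
Q(z,z')=D(y)P(z,z')\I_{z'\le z^*}\quad(z\le z^*).
$$
Thus $Q$ describes the tree discounted by $\tilde\psi$ and killed above $z^*$. Its continuous counterpart is the density $p(z,\cdot)$ given by
$$
\E_z\big[e^{-\int_0^T\psi(Y_s)ds}\phi(Z_T)\big]=\int_0^\infty p(z,z')\phi(z')dz'.
$$
We shall see that $p$ exists and is continuous on $(0,\infty)^2$.

\begin{theorem}\label{llt}
For every $z>0$ one has $|p(z_0,z)|\le Ce^{-c|\omega|}e^{2ay}\gamma(z)$ and, if $|\omega|\le h^{-1/8}$,
$$
\Big|\sum_k\Lambda_k(z)\frac{Q^N(z_0,\zeta_k)}{2\eps\, m(\zeta_k)}-\frac{p(z_0,z)}{\gamma(z)}\Big|
\le C\,\Er\, e^{-c|\omega|}(1+y)e^{2ay}.
$$
\end{theorem}

For $\psi=\tilde\psi=0$ we may take $\omega=0$ and let $\Delta\to0$. The theorem then compares the probabilities of the tree with the CIR density, with error $O(h)$. The proof takes up the next three subsections.

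\subsection{Moment bounds and exponential test functions}
Since $1+s-r\ge(1+s)(1-r)$ for $s,r\ge0$, the choice of $\eta$ gives
$$
|D(y)|\le \bar D_\omega(y):=\frac{e^{2h\eta(1+y)}}{1+c_0h\omega^2y}\le e,\qquad z\le z_0+T/\eps .
$$
Let $\bar Q_\omega\ge|Q|$ be the kernel defined as $Q$, with $\bar D_\omega$ in place of $D$. Let $\Omega_\omega$ be the event $\{\max_{n\le N}Z^h_n>z^*\}$ if $|\omega|\le h^{-1/8}$, and the whole probability space otherwise.

\begin{lemma}\label{moments}
Let $\lambda\in\{a,2a\}$, $t\le T$ and $n\le N$. Then
\begin{align}
&\E_z\big[e^{-\int_0^t\re\psi(Y_s)ds+\lambda Y_t}\big]\le Ce^{-c|\omega|t^2}e^{\lambda y},&& z\ge0,\label{mom1}\\
&\bar Q_\omega^n e^{\lambda y}\le Ce^{-c|\omega|t_n^2}e^{\lambda y},&& z\le z^*,\ |\omega|\le h^{-1/8},\label{mom2}\\
&\E\big[|\DD|e^{aY^h_N};\Omega_\omega\big]\le Ch\jb\omega^{-4},\qquad \E\big[|\DD|e^{aY^h_N}\big]\le C\jb\omega^{-4}.\label{mom3}
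\end{align}
\end{lemma}

\begin{proof}
For \eqref{mom1} and \eqref{mom2} we may replace $\omega$ by $0$ when $|\omega|<1$. Put $\lambda(t)=\lambda-c_1|\omega|t$. The choice of $a$ and $\eta$ gives $2\eta-\kappa\lambda+C_1\lambda^2\le0$. Hence, for $c_1>0$ small enough, and $\omega=0$ or $|\omega|\ge1$,
\begin{equation}\label{key}
2\eta-\tfrac12c_0\omega^2-\kappa\lambda(t)+C_1\lambda(t)^2\le-c_1|\omega|=\lambda'(t),\qquad t\le T.
\end{equation}

\textbf{Step 1: proof of \eqref{mom1}.} By \eqref{key}, the function $w(t,y)=\exp(\lambda(t)y+\delta\int_0^t\lambda(s)ds+\eta t)$ satisfies $(\A-\re\psi)w\le\partial_tw$. So $s\mapsto e^{-\int_0^s\re\psi(Y_r)dr}w(t-s,Y_s)$ is a nonnegative supermartingale, and the left side of \eqref{mom1} is at most $w(t,y)$.

\textbf{Step 2: proof of \eqref{mom2}.} Here $c_0h\omega^2y\le c_0h^{1/2}\le1$, so $\bar D_\omega\le\exp(2h\eta(1+y)-\frac12c_0h\omega^2y)$. Also $h\lambda(t)^2\le C$. From \eqref{hoeff} and \eqref{key} we get
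$$
\bar Q_\omega e^{\lambda(t_n)y}\le\exp\big(\lambda(t_{n+1})y+h\delta\lambda(t_n)+Ch\big).
$$
We iterate and use $h|\omega|\le1$.

\textbf{Step 3: proof of \eqref{mom3}.} For $\omega=0$ the computation in Step 2 needs no killing and holds for all $z\le z_0+T/\eps$. So $S^\lambda_n=e^{-Ct_n}e^{\lambda Y_n^h}\prod_{l<n}\bar D_0(Y^h_l)$ is a supermartingale for $\lambda=a,2a$. If $\tau$ is the first time at which $Z^h>z^*$, then
\begin{equation}\label{exit}
\E[S^a_N;\tau\le N]\le\E[S^a_\tau;\tau\le N]\le e^{-a(z^*)^2}\E[S^{2a}_{\tau\wedge N}]\le Ch^3 .
\end{equation}
Let $\omega'=\min(|\omega|,h^{-1/8})$. Since $Y^h_0,Y^h_1\in[Y_0/2,2Y_0]$, the first two factors of $\DD$ give
$$
|\DD|\le C(1+h\omega^2)^{-2}\prod_{n<N}\bar D_{\omega'}(Y^h_n).
$$
On $\{\tau\le N\}$ we use $\bar D_{\omega'}\le\bar D_0$ and \eqref{exit}. On $\{\tau>N\}$, when $|\omega|>h^{-1/8}$, we use \eqref{mom2} with $\omega'=h^{-1/8}$. Thus
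$$
\E\big[|\DD|e^{aY^h_N};\Omega_\omega\big]\le Ch^3(1+h\omega^2)^{-2}\le Ch\jb\omega^{-4}.
$$
The complement of $\Omega_\omega$ is covered by \eqref{mom2}.
\end{proof}

For a real $z>0$ we now compare the diffusion started at $z$ with the tree started at a random neighbouring node. We set
$$
M(t,\phi)=\E_z\big[e^{-\int_0^t\psi(Y_s)ds}\phi(Z_t)\big],\qquad
M_n(\phi)=\sum_k\Lambda_k(z)\,Q^n\phi(\zeta_k).
$$

\begin{proposition}\label{weak}
Let $|\omega|\le h^{-1/8}$, $\lambda\in\mathbb C$ with $\re\lambda\le a$, $L=|\lambda|+\jb\omega^2$ and $\phi=e^{\lambda y}$. Then, for $n\le N$, the quantity
$$
C\,\Er L^4e^{-c|\omega|t_n^2}e^{2ay}
$$
bounds $|Q^n\phi(z)-M(t_n,\phi)|$ at every lattice point $z\in(0,z^*]$, and $|M_n(\phi)-M(t_n,\phi)|$ at every real $z>0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the exact solution.} Consider the Riccati system of the affine theory \cite{dps},
$$
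\alpha_1'=2\alpha_1^2-\kappa\alpha_1-\psi_1,\quad \alpha_1(0)=\lambda,\qquad \alpha_0'=\delta\alpha_1-\psi_0,\quad\alpha_0(0)=0 .
$$
When $\re\alpha_1=a$ we have $(\re\alpha_1)'\le2a^2-\kappa a+\eta<0$, so $\re\alpha_1\le a$ at all times. Then $\frac12(|\alpha_1|^2)'\le|\alpha_1||\psi_1|$. Hence the solution exists on $[0,T]$ and $|\alpha_1|\le CL$.

The function $v(t,y)=e^{\alpha_0(t)+\alpha_1(t)y}$ solves $\partial_tv=(\A-\psi)v$. The squared modulus of the local martingale $e^{-\int_0^s\psi(Y_r)dr}v(t-s,Y_s)$ is at most a constant times $\exp(2\eta\int_0^sY_rdr+2aY_s-2a\delta s)$. This is a supermartingale, because $2\eta-2a\kappa+8a^2\le0$. So the local martingale is a true one and $v(t,y)=M(t,\phi)$. With $R=e^{-c|\omega|t^2}e^{ay}$, \eqref{mom1} and the Riccati system give
\begin{equation}\label{der}
|\partial_y^jv|\le CL^jR\quad(j\le4),\qquad|\partial_t^2v|\le CL^4(1+y)^2R .
\end{equation}

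\textbf{Step 2: the local error.} Let $z\le z^*$ be a lattice point; the increment of $Y^h$ from $z$ is bounded. By Taylor's formula, \eqref{der} and point 3 of Proposition \ref{lattice},
$$
Pv=v+h\A v+O\big(h^2L^4(1+y)^2R\big).
$$
Moreover $|D-1|\le ChL(1+y)$ and $|D-1+h\psi|\le Ch\Er L^2(1+y)^2$. The killing acts only if $z>z^*-\eps$. It then changes $DPv$ by at most $CR$, and at such points $1\le Ch^2e^{ay}$. Expanding $v(t+h)$ in time as well, we obtain
$$
|Qv(t)-v(t+h)|\le Ch\Er L^4e^{-c|\omega|t^2}e^{2ay}.
$$

\textbf{Step 3: summation.} We write $Q^n\phi-v(t_n)=\sum_{j<n}Q^j\big(Qv(t_{n-1-j})-v(t_{n-j})\big)$ and apply \eqref{mom2} with exponent $2a$. Since $t_j^2+t_{n-1-j}^2\ge t_{n-1}^2/2$ and $h|\omega|\le1$, the first bound follows.

For the second bound it remains to estimate $\sum_k\Lambda_k(z)v(t,\zeta_k^2)-v(t,y)$. By \eqref{der} this is $O(hLR)$ for $z\le\zeta_0$, as $\zeta_0^2\le Ch$. For $\zeta_0\le z\le\zeta_{\bar k}$ it is the error of linear interpolation in $z$, which is $O(hL^2(1+y)R)$. For $z>\zeta_{\bar k}$ it is $O(R)$, and there $1\le Che^{ay}$.
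\end{proof}

\subsection{Regularization at an interior point}
In the variable $z$, and away from the boundary, the tree is a first order perturbation of the simple random walk. This allows us to turn Proposition \ref{weak} into a pointwise estimate at the \emph{final} point $z_0$.

\begin{proposition}\label{interior}
The density $p$ exists and is continuous on $(0,\infty)^2$. For every $z>0$ one has $|p(z,z_0)|\le Ce^{-c|\omega|}e^{2ay}$ and, if $|\omega|\le h^{-1/8}$,
$$
\Big|\sum_k\Lambda_k(z)\frac{Q^N(\zeta_k,z_0)}{2\eps}-p(z,z_0)\Big|\le C\,\Er\,e^{-c|\omega|}e^{2ay}.
$$
\end{proposition}

\begin{proof}
Put $e_\vt(z')=e^{\ii\vt z'}$, $\A_\psi=\A-\psi$ and $E_n=M_n-M(t_n,\cdot)$. We claim the following for every integer $j$. Given a compact set $I\subset(0,\infty)$ and $t_*\in(0,T]$, there are $C,c,r,\bar h$, independent of $z$, such that for all smooth $\chi$ supported in $I$,
\begin{align*}
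(\mathrm A_j)\qquad&|M(t,\chi e_\vt)|\le C\jb\vt^{-j}e^{-c|\omega|}e^{2ay}\|\chi\|_{C^r},&& t\in[t_*,T],\ \vt\in\R,\\
(\mathrm B_j)\qquad&|E_n(\chi e_\vt)|\le C\Er\jb\vt^{-j}e^{-c|\omega|}e^{2ay}\|\chi\|_{C^r},&& t_n\in[t_*,T],\ |\vt|\le\tfrac\pi{2\eps}.
\end{align*}
In $(\mathrm B_j)$ we assume $|\omega|\le h^{-1/8}$ and $h<\bar h$. Powers of $\jb\omega$ will be absorbed by decreasing $c$.

\textbf{Step 1: proof of $(\mathrm A_j)$.} The case $j\le0$ is \eqref{mom1}. We have
$$
\A_\psi(\chi e_\vt)=\big(-\tfrac12\vt^2\chi+\chi_1\big)e_\vt,\qquad \chi_1=\ii\vt(\chi'+\beta\chi)+\A_\psi\chi,
$$
and $\|\chi_1\|_{C^r}\le C\jb\vt\jb\omega^2\|\chi\|_{C^{r+2}}$. By It\^o's formula, $\frac d{dt}M(t,\phi)=M(t,\A_\psi\phi)$ for $\phi\in C_c^\infty(0,\infty)$. So, with $t'=t_*/2$,
$$
M(t,\chi e_\vt)=e^{-\vt^2(t-t')/2}M(t',\chi e_\vt)+\int_{t'}^te^{-\vt^2(t-s)/2}M(s,\chi_1e_\vt)\,ds .
$$
The time integral gains a factor $\jb\vt^{-2}$ and $\chi_1$ loses a factor $\jb\vt$. Hence $(\mathrm A_j)$ for $t_*/2$ implies $(\mathrm A_{j+1})$ for $t_*$.

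\textbf{Step 2: proof of $(\mathrm B_{-6})$.} A smooth $\phi$ supported in $I$, seen as a function of $y'$, can be written as $\int e^{\ii sy'}\hat\phi(s)ds$ with $\int\jb s^4|\hat\phi(s)|ds\le C\|\phi\|_{C^6}$. We apply Proposition \ref{weak} with $\lambda=\ii s$ and integrate in $s$. Then we use $\|\chi e_\vt\|_{C^6}\le C\jb\vt^6\|\chi\|_{C^6}$.

\textbf{Step 3: from $(\mathrm B_j)$ to $(\mathrm B_{j+1})$.} Let $\phi=\chi e_\vt$. By point 1 of Proposition \ref{lattice}, for small $h$ the function $Q\phi$ is the restriction to the lattice of
\begin{equation}\label{bulk}
D\Big[\frac{\phi(\cdot+\eps)+\phi(\cdot-\eps)}2+\eps\beta\,\frac{\phi(\cdot+\eps)-\phi(\cdot-\eps)}2\Big].
\end{equation}
We denote this smooth function by $Q\phi$ too. It is supported in a fixed compact set $I'\subset(0,\infty)$. With $\chi_\pm=\frac12(\chi(\cdot+\eps)\pm\chi(\cdot-\eps))$,
$$
Q\phi=D\big[\cos(\eps\vt)(\chi_++\eps\beta\chi_-)+\ii\sin(\eps\vt)(\chi_-+\eps\beta\chi_+)\big]e_\vt
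=:\big(\cos(\eps\vt)\chi+h\chi_2\big)e_\vt .
$$
Now $\|\chi_+-\chi\|_{C^r}\le h\|\chi\|_{C^{r+2}}$, $\|\chi_-\|_{C^r}\le\eps\|\chi\|_{C^{r+1}}$, and $D-1=O(h\jb\omega^2)$ in $C^r(I')$. Therefore $\|\chi_2\|_{C^r}\le C\jb\vt\jb\omega^2\|\chi\|_{C^{r+2}}$. Since $M_{n+1}(\phi)=M_n(Q\phi)$,
\begin{equation}\label{rec}
E_{n+1}(\chi e_\vt)=\cos(\eps\vt)E_n(\chi e_\vt)+hE_n(\chi_2e_\vt)+r_n,
\end{equation}
where
\begin{align*}
r_n&=M(t_n,Q\phi)-M(t_{n+1},\phi)\\
&=M(t_n,Q\phi-\phi-h\A_\psi\phi)-\int_{t_n}^{t_{n+1}}(t_{n+1}-s)M(s,\A_\psi^2\phi)\,ds .
\end{align*}
We apply Taylor's formula with integral remainder in \eqref{bulk}, and use $D=1-h\psi+h(\psi-\tilde\psi)+h^2\tilde\psi^2D$. This shows that $(Q\phi-\phi-h\A_\psi\phi)/(h\Er)$ has the form $\chi_3e_\vt$, with $\chi_3$ supported in $I'$ and
$$
\|\chi_3\|_{C^r}\le C\jb\vt^4\jb\omega^4\|\chi\|_{C^{r+4}}.
$$
The same is true of $\A_\psi^2\phi$. By $(\mathrm A_{j+5})$, for $t_n\ge t_*/2$ and a suitable $r$,
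$$
|r_n|\le Ch\Er\jb\vt^{-j-1}e^{-c|\omega|}e^{2ay}\|\chi\|_{C^r}.
$$
For $|\eps\vt|\le\pi/2$ we have $0\le\cos(\eps\vt)\le e^{-h\vt^2/2}$, so $h\sum_{l\le N}\cos^l(\eps\vt)\le C\jb\vt^{-2}$. We iterate \eqref{rec} from the first time $t_n\ge t_*/2$, and bound its first two terms by $(\mathrm B_j)$ for $I'$ and $t_*/2$. This gives $(\mathrm B_{j+1})$.

\textbf{Step 4: Fourier inversion.} The law of $Z_T$ has no atom at $0$. By $(\mathrm A_2)$, $M(T,\cdot)$ has a continuous density, and
$$
\chi(z')p(z,z')=\frac1{2\pi}\int_\R e^{-\ii\vt z'}M(T,\chi e_\vt)\,d\vt .
$$
The integrand is continuous in $z$, by the formula for $v$ in Proposition \ref{weak} and the representation in Step 2. So $p$ is jointly continuous. Now fix $\chi$ with $\chi(z_0)=1$; the bound on $p(z,z_0)$ follows from $(\mathrm A_2)$. Every jump of the tree is an odd multiple of $\eps$, so the measure $M_N$ is carried by $z_0+2\eps\Z$, and
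$$
\sum_k\Lambda_k(z)\frac{Q^N(\zeta_k,z_0)}{2\eps}=\frac1{2\pi}\int_{|\vt|\le\pi/(2\eps)}e^{-\ii\vt z_0}M_N(\chi e_\vt)\,d\vt .
$$
We subtract the two formulas, and use $(\mathrm B_2)$ for $|\vt|\le\pi/(2\eps)$ and $(\mathrm A_3)$ for $|\vt|>\pi/(2\eps)$.
\end{proof}

\subsection{Time reversal}
\begin{lemma}\label{reversal}
For all $z,z'>0$, $\gamma(z)p(z,z')=\gamma(z')p(z',z)$. For all lattice points $z,z'\in[\zeta_0,z^*]$,
$$
m(z)Q^N(z,z')D(y')=m(z')Q^N(z',z)D(y).
$$
\end{lemma}

\begin{proof}
The stationary CIR process is reversible, and $\int_0^T\psi(Y_s)ds$ is invariant under time reversal. This gives the first identity almost everywhere, and everywhere by continuity.

The quantity $Q^N(z,z')D(y')$ is a sum over the paths of length $N$ from $z$ to $z'$ which do not exceed $z^*$. Each path contributes its probability times the product of $D$ over its $N+1$ positions. By point 1 of Proposition \ref{lattice}, a path can leave $[\zeta_0,z^*]$ only from $\zeta_0$, and can come back only at $\zeta_0$. So it splits uniquely into \emph{steps} of size $\pm\eps$ inside $[\zeta_0,z^*]$, and \emph{loops} which go from $\zeta_0$ to $\zeta_0$ and lie below $\zeta_0$ in between.

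Run through these pieces in the opposite order, reversing each step but keeping the original direction of each loop. This is a bijection onto the paths from $z'$ to $z$. It preserves the number of visits to each point, and hence the product of the $D$'s. The loops keep their probabilities. For the steps, \eqref{m} is the detailed balance relation, so the probability of the path is multiplied by $m(z)/m(z')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{llt}]
By Lemma \ref{reversal} and $m(z_0)=\gamma(z_0)$,
$$
\frac{p(z_0,z)}{\gamma(z)}=\frac{p(z,z_0)}{\gamma(z_0)},\qquad
\frac{Q^N(z_0,\zeta_k)}{2\eps\,m(\zeta_k)}=\frac{D(Y_0)}{D(\zeta_k^2)}\;\frac{Q^N(\zeta_k,z_0)}{2\eps\,\gamma(z_0)} .
$$
Proposition \ref{interior} at $z=\zeta_k$ gives $|Q^N(\zeta_k,z_0)|\le C\eps e^{-c|\omega|}e^{2a\zeta_k^2}$. Moreover,
$$
|D(Y_0)/D(\zeta_k^2)-1|=h|D(Y_0)|\,|\tilde\psi(\zeta_k^2)-\tilde\psi(Y_0)|\le Ch\jb\omega^2(1+\zeta_k^2).
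$$
So this ratio can be replaced by $1$ within the stated error. What remains is Proposition \ref{interior}.
\end{proof}

\section{The hybrid scheme for the Heston or Bates model}\label{sect-hybrid}
The asset price $S$ has variance $V$, correlation $\rho\in(-1,1)$ with $W$, and independent compound Poisson jumps. As in \cite{bcz,bct}, the correlation is removed by passing to $X=\log S-\frac\rho\sigma V=\log S-\varrho Y$, where $\varrho=\rho\sigma/4$. Then
$$
dX_t=\mu(Y_t)dt+\bar\sigma\sqrt{Y_t}\,dW^\perp_t+dH_t,\qquad \mu(y)=\mu_0+\mu_1y,\quad \bar\sigma=\tfrac\sigma2\sqrt{1-\rho^2}>0 .
$$
Here $W^\perp$ is a Brownian motion, $H$ is a compound Poisson process with finite L\'evy measure $\nu$, and $W,W^\perp,H$ are independent. The values of the real constants $\mu_0,\mu_1$ play no role. The Heston model is the case $\nu=0$. For a payoff $f$ we wish to compute
$$
u(x)=\E\big[f(x+X_T-X_0,Y_T)\big],\qquad x\in\mathcal X=X_0+\Delta\Z .
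$$

\subsection{The hybrid procedure}
On bounded functions on $\mathcal X$, define
\begin{align*}
A(y)\phi(x)&=\phi(x)-h\mu(y)\frac{\phi(x+\Delta)-\phi(x-\Delta)}{2\Delta}-\frac{h\bar\sigma^2y}2\,\frac{\phi(x+\Delta)-2\phi(x)+\phi(x-\Delta)}{\Delta^2},\\
B\phi(x)&=\phi(x)+h\sum_{l\ne0}\nu_l\big(\phi(x+l\Delta)-\phi(x)\big).
\end{align*}
The symbol of $A(y)$ has real part at least $1$, so $A(y)$ is invertible. Given a terminal condition $f^h$, the scheme is
\begin{equation}\label{scheme}
u^h_N=f^h,\qquad u^h_n(\cdot,z)=\sum_{z'}P(z,z')A(y)^{-1}B\,u^h_{n+1}(\cdot,z'),\quad n=N-1,\dots,0 .
\end{equation}
With $f^h=f$ and the trapezoidal weights $\nu_l=\Delta\,\nu(l\Delta)$ for a L\'evy density $\nu$, this is the centered scheme of \cite[Section 4.3.1]{bct}. We only need the following property of the weights.

\medskip\noindent
\textbf{Assumption $\mathcal J$.} \textit{We have $\nu_l\ge0$, $\sum_{l\neq 0}\nu_l\le C$ and, for all $\phi\in C^2_b(\R)$,
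$$
\Big|\sum_{l\neq0}\nu_l\big(\phi(l\Delta)-\phi(0)\big)-\int\big(\phi(s)-\phi(0)\big)\nu(ds)\Big|\le C\Delta^2\|\phi\|_{C^2}.
$$}

The trapezoidal weights satisfy $\mathcal J$ if $\nu$ has a density which is in $W^{2,1}$ on each half-line. This covers the densities of \cite{bct}, and the double exponential law. Indeed, $F=(\phi-\phi(0))\nu$ is then continuous with $|F''|(\R)\le C\|\phi\|_{C^2}$, the quadrature error equals $\Delta\sum_l(F-\Gamma_\Delta*F)(l\Delta)$, and \eqref{hat} applies. For an arbitrary finite $\nu$, the weights $\nu_l=\Delta\int\Gamma_\Delta(s-l\Delta)\nu(ds)$ satisfy $\mathcal J$, by the error bound for linear interpolation.

We use two local averages. In the variable $x$ we take the convolution with $\Gamma_\Delta$. In the variable $y$ we set
\begin{equation}\label{Mop}
\M\phi(\zeta_k)=\frac1{2\eps\,m(\zeta_k)}\int_0^\infty\Lambda_k(z)\phi(z^2)\gamma(z)\,dz,\qquad 0\le k\le\bar k,
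\end{equation}
and $\M\phi=0$ at all other terminal nodes. The weights $m$ are computed from \eqref{m} in $O(N)$ operations.

\subsection{Rate of convergence}
In case $(iii)$ below, $\partial_y^2f(x,\cdot)$ stands for the distributional second derivative of $y\mapsto f(x,y_+)$ on $\R$. If it is a measure, then
\begin{equation}\label{repr}
f(x,y)=f(x,0)+\int_{[0,\infty)}(y-K)_+\,\partial_y^2f(x,dK).
\end{equation}

\begin{theorem}\label{main}
Let $\kappa,\theta,\sigma,V_0>0$, $|\rho|<1$, and let Assumption $\mathcal J$ hold. There exist $a,\bar h,C>0$ such that, for all $h<\bar h$ and $\Delta\le1$,
$$
\sup_{x\in\mathcal X}|u(x)-u^h_0(x,z_0)|\le C\,\NN(f)\,(h+\Delta^2)
$$
in each of the following cases, provided that $\NN(f)<\infty$.
\begin{itemize}
\item[$(i)$] $f$ is any Borel function, $f^h=\M(\Gamma_\Delta*f)$, and $\NN(f)=\sup_ye^{-ay}\|f(\cdot,y)\|_{\rm ul}$.
\item[$(ii)$] $f(x,y)=g(x+\varrho y)$ or $f(x,y)=g(x)$ with $g$ any Borel function, $f^h=\Gamma_\Delta*f$, and $\NN(f)=\|g\|_{\rm ul}$.
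\item[$(iii)$] $f$ is continuous, $\partial_x^2f(\cdot,y)$ and $\partial_y^2f(x,\cdot)$ are measures, $f^h=f$, and
$$
\NN(f)=\sup_x\Big(|f(x,0)|+\int e^{-aK/2}|\partial_y^2f|(x,dK)\Big)+\sup_ye^{-ay}\|\partial_x^2f(\cdot,y)\|_{\rm ul}.
$$
\end{itemize}
\end{theorem}

In cases $(i)$ and $(ii)$, $\NN(f)\le\sup|f|$, so these are estimates in total variation. Case $(ii)$ contains digital options on $S$. Case $(iii)$ contains the put $(K-e^{x+\varrho y})_+$, from which calls are priced by parity. It also contains every $f\in C^2$ which is bounded in $x$ and polynomially bounded in $y$, together with its derivatives up to order two.

If $f$ does not depend on $x$, the scheme reduces to the tree and we may let $\Delta\to0$. We obtain the following extension of \cite[Theorem 3.2]{bct}, where four derivatives are required.

\begin{corollary}
If $f$ is a Borel function with $|f(y)|\le e^{ay}$, then $|\E[\M f(Z^h_N)]-\E[f(Y_T)]|\le Ch$. If $f$ is a difference of two convex functions with polynomially bounded derivatives, then $|\E[f(Y^h_N)]-\E[f(Y_T)]|\le C_fh$.
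\end{corollary}

\begin{remark}
The theorem implies estimates in every $l_p(\mathcal X)$, with $|w|_p^p=\Delta\sum_x|w(x)|^p$. Indeed, both $u$ and the scheme commute with grid translations. So it suffices to apply the theorem to $\Delta\sum_lw(l\Delta)f(\cdot+l\Delta,\cdot)$, with $w$ finitely supported and of norm one in the dual space, and to use H\"older's inequality. In case $(i)$ this gives the rate $h+\Delta^2$ in $l_p$ whenever $\sup_ye^{-ay}\|f(\cdot,y)\|_{L^p}<\infty$. In case $(iii)$ it gives the same rate if the derivatives of $f$ up to order two have $W^{1,p}(dx)$ norms of polynomial growth in $y$. For $p=2$ this contains \cite[Theorem 5.1$(i)$]{bct}.
\end{remark}

\begin{remark}\label{rem-opt}
Both orders are optimal. For $f=y$ the error is $|Y_0-\delta/\kappa|\,|(1-\kappa h)^N-e^{-\kappa T}|$, which is of exact order $h$ unless $V_0=\theta$. For $f=g(x)$, in case $(i)$ or $(ii)$, the scheme integrates $g$ against a function which is affine between grid points. The density of $X_T$ is $C^2$ (see Step 3 below) and not affine, so its $L^1$ distance from any such function is at least $c\Delta^2$, whatever $h$ is. Finally, averaging cannot be dropped for measurable payoffs: if $f^h=f=\I_{\mathcal X}(x)$, then $u=0$ and $u^h_0=1$.
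\end{remark}

\subsection{Proof of Theorem \ref{main}}
In Steps 1--4 there are no jumps, so $B$ is the identity. By translation, it suffices to bound the error at $x=X_0=0$.

\medskip\noindent
\textbf{Step 1. The symbols.} For $\xi\in\mathbb C$ put
$$
\psi_\xi(y)=\tfrac12\bar\sigma^2y\,\xi^2-\ii\mu(y)\xi,\qquad
\tilde\psi_\xi(y)=\bar\sigma^2y\,\frac{1-\cos(\xi\Delta)}{\Delta^2}-\ii\mu(y)\frac{\sin(\xi\Delta)}\Delta .
$$
Then $\E[e^{\ii\xi X_T}\mid Y]=e^{-\int_0^T\psi_\xi(Y_s)ds}$ and $A(y)e^{\ii\xi x}=(1+h\tilde\psi_\xi(y))e^{\ii\xi x}$. Let $\omega=\re\xi$ and $|\im\xi|\le b\le1$. If $|\omega|\le\pi/\Delta$, then
$$
\re\frac{1-\cos(\xi\Delta)}{\Delta^2}\ge\frac{2\omega^2}{\pi^2}-b^2,\qquad\Big|\im\frac{\sin(\xi\Delta)}\Delta\Big|\le2b .
$$
So we can fix $b>0$, with $b|\varrho|\le a$, such that $(\psi_\xi,\tilde\psi_\xi,\omega)$ satisfies Assumption $\mathcal P$ for $|\omega|\le\pi/\Delta$, with constants independent of $\xi$ and $\Delta$. We also arrange that $(\psi_\xi,\psi_\xi,\omega)$ satisfies it for all $\omega$. We write $\DD_\xi$ and $p_\xi$ for the corresponding objects of Section \ref{sect-tree}.

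At each node of the tree, $1/(1+h\tilde\psi_\xi(y))$ is periodic and analytic in a neighbourhood of the strip $|\im\xi|\le b$. Thus $A(y)^{-1}$ is a convolution whose kernel is summable against $e^{b|x|}$. Iterating \eqref{scheme}, we get
\begin{equation}\label{green}
u^h_0(0,z_0)=\sum_{x,z}G(x,z)f^h(x,z),\qquad\sum_xG(x,z)e^{\ii\xi x}=\E[\DD_\xi;Z^h_N=z].
\end{equation}
From now on $\xi=\omega\pm\ii b$. Inverting the Fourier series on these two lines gives
$$
G^*(z):=\sup_x\frac{e^{b|x|}|G(x,z)|}\Delta\le\frac1{2\pi}\sum_\pm\int_{|\omega|\le\pi/\Delta}\big|\E[\DD_\xi;Z^h_N=z]\big|\,d\omega .
$$
By Theorem \ref{llt} and \eqref{mom3}, for $k\le\bar k$,
$$
\big|\E[\DD_\xi;Z^h_N=\zeta_k]\big|\le C\eps\,m(\zeta_k)e^{-c|\omega|}(1+\zeta_k^2)e^{2a\zeta_k^2}+Ch\jb\omega^{-4}e^{-a\zeta_k^2}.
$$
Since $m\le C\gamma$ and $3a<\kappa/2$, this and \eqref{mom3} yield
\begin{equation}\label{stab}
\sum_ze^{ay}G^*(z)\le C,\qquad \zeta_kG^*(\zeta_k)\le C\eps\, e^{-a\zeta_k^2/2}\quad(k\le\bar k).
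\end{equation}

\medskip\noindent
\textbf{Step 2. The error in the Fourier variable.} In case $(i)$ we consider the functions of $z>0$
$$
F^h(\xi)=\gamma(z)\sum_k\Lambda_k(z)\frac{\E[\DD_\xi;Z^h_N=\zeta_k]}{2\eps\,m(\zeta_k)},\qquad F(\xi)=p_\xi(z_0,z),
$$
with the norm $\|F\|=\int_0^\infty|F|e^{ay}dz$. In case $(ii)$ we consider the numbers
$$
F^h(\xi)=\E\big[\DD_\xi e^{\ii\xi\varrho Y^h_N}\big],\qquad F(\xi)=\E\big[e^{-\int_0^T\psi_\xi(Y_s)ds}e^{\ii\xi\varrho Y_T}\big],
$$
with $\|F\|=|F|$. (For $f=g(x)$, replace $\varrho$ by $0$ throughout.) In both cases \eqref{mom1} gives
\begin{equation}\label{F0}
\|F(\xi)\|\le Ce^{-c|\omega|},\qquad\omega\in\R .
\end{equation}
We claim that, for $|\omega|\le\pi/\Delta$ and $l\in\Z$,
\begin{equation}\label{F1}
\|F^h(\xi+2\pi l/\Delta)\|\le C\jb\omega^{-4},\qquad\|F^h(\xi)-F(\xi)\|\le C\Er\jb\omega^{-4}.
\end{equation}
In both cases the contribution of an event $\Omega'$ to $F^h(\xi)$ has norm at most $C\E[|\DD_\xi|e^{aY_N^h};\Omega']$. This follows from point 4 of Proposition \ref{lattice} in case $(i)$, and from $b|\varrho|\le a$ in case $(ii)$. As $\DD_\xi$ has period $2\pi/\Delta$, the first bound in \eqref{F1} follows from \eqref{mom3}. By \eqref{mom3} again, $\Omega_\omega$ contributes $O(h\jb\omega^{-4})$. Together with \eqref{F0}, this proves the second bound when $|\omega|>h^{-1/8}$. When $|\omega|\le h^{-1/8}$, the rest of $F^h$ is given by the killed kernel $Q^N$. In case $(i)$ we apply Theorem \ref{llt}, noting that $(1+y)e^{3ay}\gamma(z)$ is integrable. In case $(ii)$ we apply Proposition \ref{weak} at $z_0$, with $\lambda=\ii\xi\varrho$. This proves \eqref{F1}.

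The Fourier transform of $\Gamma_\Delta$ is $\hat\Gamma(\xi)=\big(\frac{\sin(\xi\Delta/2)}{\xi\Delta/2}\big)^2$. For $|\omega|\le\pi/\Delta$ and $l\ne0$,
$$
|\hat\Gamma(\xi)-1|\le C\Delta^2\jb\omega^2,\qquad|\hat\Gamma(\xi+2\pi l/\Delta)|\le C\Delta^2\jb\omega^2l^{-2}.
$$
We split $\R$ into intervals of length $2\pi/\Delta$ and use \eqref{F0} and \eqref{F1}. The result is
\begin{equation}\label{F2}
\sum_\pm\int_\R\|\hat\Gamma(\xi)F^h(\xi)-F(\xi)\|\,d\omega\le C\Er .
\end{equation}

\medskip\noindent
\textbf{Step 3. Cases $(i)$ and $(ii)$.} In case $(i)$, by \eqref{Mop} and \eqref{green},
$$
u^h_0(0,z_0)=\iint f(x,y)\varpi^h(x,z)\,dx\,dz,\qquad
\varpi^h(x,z)=\gamma(z)\sum_{x',k}\Gamma_\Delta(x-x')\Lambda_k(z)\frac{G(x',\zeta_k)}{2\eps\,m(\zeta_k)} .
$$
The Fourier transform of $\varpi^h$ in $x$ is $\hat\Gamma F^h$, and that of the density $\varpi$ of $(X_T,Z_T)$ is $F$. We invert on the lines $\im\xi=\pm b$ and use \eqref{F2}:
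$$
\int_0^\infty e^{ay}\sup_xe^{b|x|}|\varpi^h-\varpi|(x,z)\,dz\le C\Er .
$$
Since $\int e^{-b|x|}|f(x,y)|dx\le C\NN(f)e^{ay}$, the statement follows.

In case $(ii)$, $u^h_0(0,z_0)$ is the integral of $g$ against $s\mapsto\sum_{x,z}G(x,z)\Gamma_\Delta(s-x-\varrho y)$. The Fourier transform of this function is $\hat\Gamma F^h$, and that of the density of $X_T+\varrho Y_T$ is $F$. By \eqref{F2}, the two differ by at most $C\Er e^{-b|s|}$, and the statement follows.

For later use, note that \eqref{F0} gives $\int e^{ay}\sup_xe^{b|x|}|\partial_x^j\varpi|\,dz\le C$ for $j\le3$. In all three cases $\|f(\cdot,y)\|_{\rm ul}\le C\NN(f)e^{ay}$; in case $(iii)$ this comes from \eqref{repr}. Hence, in the absence of jumps,
\begin{equation}\label{C2}
\|u\|_{C^2}\le C\NN(f).
\end{equation}

\medskip\noindent
\textbf{Step 4. Case $(iii)$.} By \eqref{hat} and \eqref{stab}, replacing $f^h=f$ with $\Gamma_\Delta*f$ changes $u^h_0(0,z_0)$ by at most
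$$
\Delta^2\sum_zG^*(z)\sum_xe^{-b|x|}\,|\partial_x^2f(\cdot,y)|\big((x-\Delta,x+\Delta)\big)\le C\Delta^2\NN(f).
$$
Write $f=f(\cdot,0)+f_1$. The first term falls under case $(ii)$. The second falls under case $(i)$, once $\Gamma_\Delta*f_1$ has been replaced by $\M(\Gamma_\Delta*f_1)$. By \eqref{repr} and $\Delta\sum_xe^{-b|x|}\le C$, this replacement costs at most $Ch\NN(f)$ if we show that
\begin{equation}\label{kink}
\sum_zG^*(z)\,|\M\phi_K-\phi_K|(z)\le Che^{-aK/2},\qquad\phi_K(y)=(y-K)_+,\quad K\ge0 .
\end{equation}

We distinguish three kinds of terminal nodes. If $z\le\zeta_0$, both $\M\phi_K$ and $\phi_K$ vanish unless $K\le\zeta_1^2$. In that case both are $O(h)$, by point 4 of Proposition \ref{lattice}. If $z>z^*$, then $\M\phi_K=0$ and $\phi_K\le Ce^{a(y-K)/2}\le Che^{-aK/2}e^{ay}$. If $z=\zeta_k$ with $1\le k\le\bar k$, put $\Phi(s)=\phi_K(s^2)\gamma(s)$. Then
$$
\M\phi_K(z)-\phi_K(y)=\frac{(\Gamma_{2\eps}*\Phi-\Phi)(z)}{m(z)}+\Big(\frac{\gamma(z)}{m(z)}-1\Big)\phi_K(y).
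$$
The measure $\Phi''$ has an atom of mass $2\sqrt K\gamma(\sqrt K)$ at $\sqrt K$. Elsewhere it has a density bounded by $C(1+s)^4\gamma(s)\I_{s>\sqrt K}$. On $(z-2\eps,z+2\eps)$, $\gamma$ is comparable to $m(z)$. So \eqref{hat} and point 4 of Proposition \ref{lattice} give
$$
|\M\phi_K-\phi_K|(z)\le Ch(1+y)^3\I_{z+2\eps>\sqrt K}+C\eps z\,\I_{|z-\sqrt K|<2\eps}.
$$
In conclusion, $|\M\phi_K-\phi_K|\le Che^{-aK/2}e^{ay}$ at every node, apart from an extra term $C\eps\zeta_k$ at no more than two nodes $\zeta_k$, for which $\zeta_k^2\ge K-C$. The two bounds in \eqref{stab} now give \eqref{kink}.

\medskip\noindent
\textbf{Step 5. The jumps.} Let $\bar u$ and $\bar u^h_0$ be the exact and the numerical solution without jumps, and let $J\phi(x)=\int(\phi(x+s)-\phi(x))\nu(ds)$. By independence, $u=e^{TJ}\bar u$. Since $B$ commutes with every $A(y)^{-1}$, $u^h_0=B^N\bar u^h_0$. Assumption $\mathcal J$ gives
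$$
|B\phi|_\infty\le(1+Ch)|\phi|_\infty,\qquad|B\phi-e^{hJ}\phi|_\infty\le Ch\Er\|\phi\|_{C^2},
$$
and $e^{tJ}$ is a contraction of $C^2_b(\R)$. We write
$$
u^h_0-u=B^N(\bar u^h_0-\bar u)+\sum_{n<N}B^n(B-e^{hJ})e^{t_{N-1-n}J}\bar u .
$$
The first term is $O(\Er\NN(f))$ by Steps 3 and 4, and so is the sum by \eqref{C2}. \qed

\appendix
\section{Lattice properties of the tree}\label{app}
We prove Proposition \ref{lattice}.

1. For $z\ge\eps$ we have
$$
(z\pm\eps)^2=y+h\pm2\eps z,\qquad\bar y=y+h+2hz\beta(z).
$$
So $z^u=z+\eps$ if and only if $\eps\beta(z)\le1$, and $z^d=z-\eps$ if and only if $\eps\beta(z)\ge-1$. When both hold, the probabilities are $\frac12(1\pm\eps\beta(z))$. For $z\ge(\delta+1)\eps$,
$$
-\tfrac12-\tfrac12\kappa\eps z\le\eps\beta(z)\le\tfrac12,
$$
which gives the first assertion. If $z<(\delta+1)\eps$, then $y\le\bar y<(\delta+2)^2h$. So $z^d=z-\eps$, and either $z^u=z+\eps$ or $z^u-2\eps<\sqrt{\bar y}$. In both cases $z^u<(\delta+4)\eps$.

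2. By the above, a multiple up jump lands below $(\delta+4)\eps\le z_0$. A multiple down jump requires $z>1/(\kappa\eps)$, and lands at $z^d>\sqrt{\bar y}-2\eps\ge z_0$. So $|Z^h_n-z_0|\le n\eps$, by induction. From $z<(\delta+1)\eps$ we have $|U|\le Ch$. From larger $z$, a single jump has $U=h\pm2\eps z$. A multiple down jump has $|U|\le\kappa hy+4\eps z\le C\eps z$, because $\eps z\le z_0+T$.

3. The formula for the mean holds by construction. If $z<(\delta+1)\eps$, then $y\le Ch$ and $|U|\le Ch$, and the bounds are clear. Otherwise $U=h+2\eps z\epsilon_1$, where $\epsilon_1=\pm1$ has mean $\eps\beta(z)$. Hence
$$
\E U^2=4hy+h^2(1+4z\beta),\qquad\E U^3=h^3(1+6z\beta)+h^2y(12+8z\beta),
$$
and $|z\beta(z)|\le C(1+y)$. The bound on $\E U^4$ follows from point 2.

4. Since $\eps|\beta|\le\frac34$, we can expand the logarithms in \eqref{m}:
\begin{align*}
\log\frac{m(z+\eps)}{m(z)}
&=\eps\big(\beta(z)+\beta(z+\eps)\big)+\frac h2\big(\beta(z+\eps)^2-\beta(z)^2\big)+O\big(\eps^3(z^{-3}+z^3)\big)\\
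&=2\int_z^{z+\eps}\beta(s)\,ds+O\big(\eps^3(z^{-3}+z^3)\big).
\end{align*}
Here we used $|\beta|^3+|\beta\beta'|+|\beta''|\le C(z^{-3}+z^3)$. The integral term equals $\log(\gamma(z+\eps)/\gamma(z))$. Summing between $z_0$ and $z$ gives $|\log(m/\gamma)|\le Ch(z^{-2}+z^4)$, and the right side is bounded on $[\zeta_0,z^*]$. This proves the first two bounds. For $1\le k\le\bar k$, $\gamma$ is comparable to $\gamma(\zeta_k)$ on the support of $\Lambda_k$, which gives the last bound. For $k=0$ we have $\int\Lambda_0\gamma\,dz\le\zeta_1^\delta/\delta\le C\eps\gamma(\zeta_0)$. \qed

\end{document}
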